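\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{deff}{Definition}

\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\acls}{\operatorname{acl}_\sigma}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Omitting trivial minimal sets from ACFA.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper starts from the question behind Medvedev's work on the minimal sets $\sigma(x)=f(x)$: is there a difference analog of the Hrushovski--Itai theorem on model complete differential fields? We show that in characteristic zero there is. Let $f$ be a rational function of degree at least two over an algebraically closed field on which $\sigma$ is the identity. Non-orthogonality to $\sigma(x)=f(x)$ is definable for the generic types of all families of correspondences, in all dimensions, exactly when $f$ is not a power, Chebyshev or Latt\`es map. In that case the algebraically closed difference fields in which the equation has no new solutions have a supersimple model companion. This gives continuum many complete, model complete, supersimple theories of algebraically closed difference fields, and answers a question of Medvedev and Scanlon. The main tool is a uniform degree bound for solutions of trivial equations in the algebraic closure of a solution of an arbitrary difference equation.
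\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question and its history.}

Hrushovski and Itai \cite{HI} proved that non-orthogonality to certain trivial strongly minimal sets in a differentially closed field is definable in families. By omitting these sets they obtained many model complete superstable theories of differential fields. Medvedev \cite{Med} set out to do the same for difference fields. As a first step she located the minimal sets
$$f^\sharp:=(\mathbb P^1,f)^\sharp=\{x\in\mathbb P^1 : \sigma(x)=f(x)\}$$
in the trichotomy of Chatzidakis and Hrushovski \cite{CH}. In degree at least two they are trivial unless $f$ comes from an algebraic group.

Medvedev and Scanlon \cite[Theorem 7.6]{MS} took a second step. For a polynomial $f$ whose skew-conjugacy class is fixed by a power of $\sigma$, they showed that the polynomials $g$ with $g^\sharp\not\perp f^\sharp$ form a definable set. In their introduction they record as open the existence of model complete theories of difference fields other than ACFA, and they propose to find one by omitting a minimal set. (Degenerate examples such as $\sigma=\mathrm{id}$ are of course not the issue.) For this, $f^\sharp$ has to be compared with difference equations that have any number of variables and are not single-valued.

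We make that comparison here. Suppose that $(a,\sigma(a))$ is a generic point of a variety of degree $c$, and that a non-constant solution $h$ of a trivial equation $\sigma(x)=f(x)$ is field-algebraic over $a$. Theorem \ref{bound} says that some $\sigma^j(h)$ is an algebraic function of $a$ whose graph has degree bounded in terms of $c$ alone. Theorem \ref{definable} deduces that non-orthogonality to trivial sets $f^\sharp$ is definable, and Proposition \ref{sharp} shows that this fails for grouplike ones. Theorem \ref{companion} constructs the new theories. For example, the algebraically closed difference fields of characteristic zero in which $\sigma$ fixes $\mathbb Q^\alg$ and
$$\forall x\,\big(\sigma(x)=x^2+1\rightarrow \sigma(x)=x\big)$$
have a supersimple model companion.

The closest earlier work on the geometric side is by Pakovich. He proved finiteness theorems for semiconjugate rational functions and for invariant curves in $\mathbb P^1\times\mathbb P^1$ \cite{Pfin,Pinv}, and we borrow his method of measuring the genus of fiber products. In particular, one step of Lemma \ref{rigid} is a variant of the genus estimate in \cite{Pgenus}. For $\sigma=\mathrm{id}$, Proposition \ref{hyp} is a relative of the results on fiber products with iterates in \cite{Porb,orbits}. Lemma \ref{growth} is a crude but general form of the largeness of iterated monodromy groups; see \cite{Juul} and its references for exact results on particular maps. The overall strategy, from definability to omitting, is that of \cite{HI}.

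Our results have limits. We treat only characteristic zero, and only trivial sets of the form $f^\sharp$. Theorem \ref{definable} concerns the generic types of a correspondence, which is all that omitting requires, and not the types on its proper subvarieties. We do not decide whether a grouplike $f^\sharp$ can be omitted by some other method.

\subsection{Introducing $T_\FF$.}

\textbf{All fields have characteristic zero. A \emph{$\sigma$-field} is an algebraically closed field with an automorphism $\sigma$. The letter $f$ always denotes a rational function of degree $d\ge2$.}

We write $\acls(A)$ for the $\sigma$-field generated by $A$, and $K^\alg$ for the field-theoretic algebraic closure. For a finite tuple $a$ and an algebraically closed $K$, we write $\deg(a/K)$ for the degree of the locus of $a$ over $K$ in affine space.

\begin{fact}[{\cite[Section 1]{CH}}]\label{acfa}
The theory of $\sigma$-fields has a model companion $\ACFA$, which is supersimple. Let $E$ be a $\sigma$-subfield of a model. Then $\tp(a/E)$ is determined by the isomorphism type of $(\acls(Ea),a)$ over $E$. Sets $A$ and $B$ are independent over $E$ exactly when $\acls(EA)$ and $\acls(EB)$ are algebraically independent over $E$. The independence theorem holds over $E$.
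\end{fact}

\begin{deff}
A function $f$ over a $\sigma$-field $K$ is \emph{trivial} if, over every $\sigma$-field $E\supseteq K$, pairwise algebraically independent points of $f^\sharp$ are algebraically independent.
\end{deff}

\begin{fact}[Medvedev; see \cite{Med} and the introduction of \cite{MS}]\label{med}
If $f$ is not trivial, then over some $\sigma$-field there are a one-dimensional algebraic group $G$, an isogeny $\phi:G\to G^\sigma$ and a non-constant $\pi:G\to\mathbb P^1$ with $f\circ\pi=\pi^\sigma\circ\phi$.
\end{fact}

When $\sigma$ is the identity on $K$, these exceptions are the conjugates of $x^{\pm d}$, of Chebyshev polynomials up to sign, and of Latt\`es maps. We use Fact \ref{med} only to recognize trivial functions.

\begin{deff}
Let $k$ be an algebraically closed field with $\sigma=\mathrm{id}$, and let $\FF\subseteq k(x)$. In the language of difference rings with constants for $k$, let $T_\FF$ be the theory of $\sigma$-fields extending $k$ that satisfy
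$$\forall x\,\big(\sigma(x)=f(x)\rightarrow\sigma(x)=x\big)\qquad\text{for all }f\in\FF.$$
\end{deff}

The fixed points of $f$ are defined over $k$. So $T_\FF$ says that the sets $f^\sharp$ have no points beyond those they have over $k$.

\subsection{Plan of this paper}

Section \ref{trivsec} turns triviality into a statement about genus: two different backward orbits of a generic point soon generate a curve of genus at least two. Section \ref{treesec} is the core of the argument. It is about curves only, and $\sigma$ does not appear in it. Section \ref{boundsec} reduces the degree bound to that section. Sections \ref{defsec} and \ref{newsec} return to model theory.

\section{Some definitions, and what triviality buys.}\label{trivsec}

\subsection{Independent fields.}

The first lemma is a standard property of trivial types.

\begin{lem}\label{free}
Let $f$ be trivial over $E$, and let $L_1,L_2\supseteq E$ be $\sigma$-fields independent over $E$. Every point $h$ of $f^\sharp$ in $(L_1L_2)^\alg$ lies in $L_1$ or in $L_2$.
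\end{lem}

\begin{proof}
Suppose not. Take $n$-tuples $b\in L_1$ and $c\in L_2$ with $h\in E(b,c)^\alg$. Let $c_1,\dots,c_N$ be independent realizations of $\tp(c/L_1)$, and let $b_1,\dots,b_N$ be independent realizations of $\tp(b/\acls(Ec_1\dots c_N))$. These $2N$ tuples are independent over $E$. We can choose $h_{ij}$ with $\tp(b_ic_jh_{ij}/E)=\tp(bch/E)$.

Since $h_{ij}\notin\acls(Eb_i)$, independence gives $h_{ij}\notin\acls(Eb_1\dots b_Nc_{j'})$ for $j'\ne j$. The same holds with $b$ and $c$ exchanged. So the $h_{ij}$ are pairwise independent over $E$, hence independent. Thus $N^2\le 2nN$ for all $N$, which is absurd.
\end{proof}

Recall that $\tp(a/E)$ is non-orthogonal to $f^\sharp$ if $\acls(E'a)\setminus E'$ meets $f^\sharp$ for some $\sigma$-field $E'\supseteq E$ independent from $a$ over $E$. The lemma removes $E'$.

\begin{cor}\label{orth}
If $f$ is trivial over $E$, then $\tp(a/E)$ is non-orthogonal to $f^\sharp$ if and only if $\acls(Ea)\setminus E$ meets $f^\sharp$.
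\end{cor}

\begin{lem}\label{nocoset}
Let $f$ be trivial over $K$, and let $h\in f^\sharp$ be transcendental over $K$. Let $G$ be $\mathbb G_m$ or an elliptic curve over $K$, and let $\gamma\in G(K(h)^\alg)\setminus G(K)$. Then the locus of $(\gamma,\sigma\gamma)$ over $K$ is not a coset in $G\times G^\sigma$.
\end{lem}

\begin{proof}
Suppose it is. Let $(h',\gamma')$ be an independent realization of $\tp(h,\gamma/K)$. Then $(\gamma-\gamma',\sigma(\gamma-\gamma'))$ lies on a one-dimensional subgroup defined over $K$, so $L_1=K(\gamma-\gamma')^\alg$ is a $\sigma$-field. Together with $L_2=K(h')^\alg$ and $h$, it contradicts Lemma \ref{free}.
\end{proof}

\subsection{Weighing ramification.}

Fix an algebraically closed $K$. \textbf{A \emph{function field} is finitely generated of transcendence degree one over $K$.} For a function field $Z$ of genus $g(Z)$ and $t\in Z\setminus K$, we call $[Z:K(t)]$ the \emph{degree of $t$ on $Z$}, and we put
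$$\chi(Z,t):=\frac{2g(Z)-2}{[Z:K(t)]}.$$
For function fields $Z_0\subseteq Z$, the \emph{weight} of a place $p$ of $Z_0$ in $Z$ is
$$w_p(Z):=\frac1{[Z:Z_0]}\sum_{P\mid p}(e_P-1),$$
where $e_P$ is the ramification index. This is the average of $1-1/e_P$ when $P$ has mass $e_P/[Z:Z_0]$. These masses are compatible with enlarging $Z$, so weights do not decrease when $Z$ grows. By Abhyankar's lemma, $w_p(Z'Z'')\le w_p(Z')+w_p(Z'')$. For $t\in Z_0\setminus K$ the Riemann--Hurwitz formula reads
$$\chi(Z,t)=\chi(Z_0,t)+\frac{1}{[Z_0:K(t)]}\sum_p w_p(Z).$$
So $\chi(Z,t)$ does not decrease when $Z$ grows, and $\chi(Z,t)+2$ is the total weight of the places of $K(t)$. Also, for $Z',Z''\supseteq Z_0$,
\begin{equation}\label{subadd}
\chi(Z'Z'',t)\le\chi(Z',t)+\chi(Z'',t)-\chi(Z_0,t).
\end{equation}

\begin{fact}[{Castelnuovo; \cite[Theorem 3.11.3]{Sti}}]\label{cast}
If $Z=Z_1Z_2$ are function fields and $n_i=[Z:Z_i]$, then
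$$2g(Z)-2\le n_1(2g(Z_1)-2)+n_2(2g(Z_2)-2)+2n_1n_2.$$
\end{fact}

\begin{fact}[de Franchis, in uniform form; see \cite{Kani}]\label{defr}
The number of non-constant maps from a smooth projective curve of genus at most $g$ to a given curve of genus at least $2$ is bounded in terms of $g$.
\end{fact}

\begin{lem}\label{ratio}
Let $K\subset L$ be $\sigma$-fields with $L$ of transcendence degree one over $K$. The ratio of the degrees of $\sigma t$ and $t$, on any function field containing both, is the same for all $t\in L\setminus K$. If $f\in K(x)$ and $f^\sharp$ meets $L\setminus K$, then this ratio is $\deg f$.
\end{lem}

\begin{proof}
The degrees of $\sigma t$ and $\sigma t'$ have the same ratio as those of $t$ and $t'$.
\end{proof}

\subsection{Towers and rays.}

\begin{deff}
A \emph{tower} over $K$ is a sequence $(f_j)_{j\in\mathbb Z}$ of rational functions of degree $d$. A \emph{vertex of level $j$} is an element $v$ transcendental over $K$, labeled by $j$. Its \emph{children} are the $d$ solutions of $f_{j+1}(X)=v$, labeled by $j+1$. Iterating gives the \emph{descendants} of $v$, among which we count $v$. A \emph{ray} is a sequence of vertices $x=(x_j)_{j\in\mathbb Z}$ with $x_j$ of level $j$ and $x_{j-1}=f_j(x_j)$.

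Two rays $x,y$ \emph{split at $i$} if $x_i=y_i$ and $x_{i+1}\ne y_{i+1}$. The tower is \emph{$\ell$-hyperbolic} if $K(x_{i+\ell},y_{i+\ell})$ has genus at least $2$ whenever $x$ and $y$ split at $i$.
\end{deff}

Being $\ell$-hyperbolic is a condition on the components of certain plane curves. It is therefore preserved when $K$ is enlarged or the levels are translated. If $x_{i+n}\in Z$, then $\chi(Z,x_{i+n})=d^n\chi(Z,x_i)$. So for rays that split at $i$ in an $\ell$-hyperbolic tower,
\begin{equation}\label{expand}
\chi\big(K(x_{i+n},y_{i+n}),x_{i+n}\big)\ge 2d^{\,n-2\ell}\qquad(n\ge\ell).
\end{equation}
If $K$ is a $\sigma$-field, the \emph{tower of $f$} is given by $f_j=f^{\sigma^{-j}}$.

\begin{prop}\label{hyp}
For every $d$ there is $\ell$ such that the tower of every trivial $f$ of degree $d$ is $\ell$-hyperbolic.
\end{prop}

\begin{proof}
We first fix a trivial $f$ over $K$ and suppose that no $\ell$ works. Let $h_0\in f^\sharp$ be transcendental over $K$, and work with rays in $\Omega=K(h_0)^\alg$. The automorphism $\sigma$ acts on rays by $(\sigma x)_j=\sigma(x_{j+1})$. It fixes the ray $h$ given by $h_j=\sigma^{-j}h_0$.

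Write $x\approx y$ if all the fields $K(x_j,y_j)$ have genus at most $1$. Suppose $y^1,\dots,y^s\approx x$, and put $Z_j=K(x_j,y^1_j,\dots,y^s_j)$. By \eqref{subadd}, $\chi(Z_j,x_j)\le 2s-2$ for all $j$. Since $\chi(Z_{j+n},x_{j+n})\ge d^n\chi(Z_j,x_j)$, every $Z_j$ has genus at most $1$. In particular $\approx$ is an equivalence relation.

Let $\RR$ be the set of rays $x\approx h$ with $x_j=h_j$ for $j\ll0$. Let $\Xi$ be the field generated over $K$ by their vertices. Then $\sigma\RR=\RR$ and $\sigma\Xi=\Xi$, and every function field in $\Xi$ has genus at most $1$. Suppose one of them is $K(\gamma)$, for $\gamma$ a generic point of an elliptic curve. Then $K(\gamma,\sigma\gamma)$ has genus $1$, so the locus of $(\gamma,\sigma\gamma)$ is a coset, contrary to Lemma \ref{nocoset}. So every function field in $\Xi$ is rational.

By our supposition, translation by powers of $\sigma$, and K\"onig's lemma, some $y\in\RR$ splits from $h$ at $0$. Then $\sigma^{-i}y\in\RR$ splits from $h$ at $i$. So $S_j=\{x_j:x\in\RR,\ x_0=h_0\}$ has more than $j$ elements. If $u\in\Gal(\Omega/K(h_0))$ and $uh\in\RR$, then $u\RR=\RR$. Hence the stabilizer of $\RR$ in this Galois group acts transitively on $S_j$. It acts on the rational field $K(S_j)$ through a finite subgroup of $\mathrm{PGL}_2(K)$, which is cyclic or dihedral when $j$ is large. We obtain an automorphism $u$ of $\Xi$ over $K$ and an element $z\in\Xi$ with
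$$h_0\in K(z),\qquad uz=\zeta z,\qquad \zeta\text{ a root of unity of order}>2d.$$

The extension $K(z,h_1)/K(z)$ has degree at most $d$. Suppose it is branched over some $p\ne0,\infty$. In the compositum of its images under sufficiently many powers of $u$, each point $\zeta^ip$ has weight at least $1/d$. But this compositum is rational, so its total weight is less than $2$. This contradiction shows that $K(z,h_1)$ is generated by a root of $z$. Now $u$ multiplies this root by a root of unity of order greater than $2d$, so the argument can be repeated. We get $K(z,h_j)=K(z^{1/e_j})$ for all $j\ge0$, with $e_j\to\infty$.

Applying $\sigma$ gives $K(\sigma z,h_{j-1})=K((\sigma z)^{1/e_j})$. Put $Z=K(z,\sigma z)$. Then $Z(h_j)$ has degree at most $e_j$ over $Z$ and contains $e_j$-th roots of both $z$ and $\sigma z$. By Kummer theory, $z$ and $\sigma z$ generate a group of order at most $e_j$ modulo $e_j$-th powers in $Z^*$. If they were independent in the free abelian group $Z^*/K^*$, that order would be at least a positive constant times $e_j^2$. So they are dependent, and the locus of $(z,\sigma z)$ is a coset in $\mathbb G_m^2$. This contradicts Lemma \ref{nocoset} again.

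It remains to make $\ell$ uniform. Being $\ell$-hyperbolic is first-order in the coefficients of $f$, and it implies being $(\ell+1)$-hyperbolic. In a model of $\ACFA$, non-triviality is a countable disjunction of first-order conditions. Indeed, it says that some irreducible $Y\subsetneq\mathbb A^n$, with $n\ge3$, dominates every coordinate plane and is mapped dominantly to $Y^\sigma$ by $(f,\dots,f)$. We have shown that every $f$ of degree $d$ satisfies one of these countably many conditions of the two kinds. By compactness, finitely many suffice.
\end{proof}

\section{Counting in trees.}\label{treesec}

\textbf{In this section we fix an $\ell$-hyperbolic tower of degree $d$ over an algebraically closed field $K$. The integer $q$ is always sufficiently large in terms of $d$ and $\ell$, and $D(q):=2^{2^q}$.}

\subsection{Bushy sets generate large fields.}

\begin{lem}\label{two}
Let $S$ and $S'$ be non-empty sets of descendants of vertices $v$ and $v'$, at distance at most $r$ from them. Put $A=K(S)$ and $A'=K(S')$. If $AA'$ is a function field on which $v$ and $v'$ have the same degree, then
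$$\chi(K(v,v'),v)\le 4dr+2\,\frac{[AA':A']}{[A:K(v)]}.$$
\end{lem}

\begin{proof}
A composite of $r$ functions of degree $d$ has at most $2dr$ critical values, and each has weight less than $1$ in $A$. So $\chi(A,v)\le2dr$, and likewise $\chi(A',v')\le2dr$. Apply Fact \ref{cast} to $AA'$, divide by the common degree of $v$ and $v'$, and use $K(v,v')\subseteq AA'$.
\end{proof}

\begin{deff}
For a set $S$ of vertices of one level, let $S_v$ consist of the descendants of $v$ in $S$. We write $\br(S)\ge0$ if $S\neq\emptyset$. We write $\br(S)\ge b+1$ if some vertex has distinct children $v,v'$ with $\br(S_v)\ge b$ and $\br(S_{v'})\ge b$.
\end{deff}

If $\br(S_v)\ge b+1$, then $\br(S_{v'})\ge b$ for some child $v'$ of $v$.

\begin{lem}\label{growth}
Let $S$ be a set of descendants of $v$, all at the same distance, at most $q^5$, from $v$. If $\br(S)\ge q^2$, then $[K(S):K(v)]>D(q)$.
\end{lem}

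\begin{proof}
Let $\beta(b)$ be the least value of $[K(S):K(v)]$ over all such $v$ and $S$ with $\br(S)\ge b$. Then $\beta(1)\ge2$. Let $n\ge\ell$ be least with $2d^{n-2\ell}\ge4dq^5+2$, so $n=O(\log q)$.

Suppose $\br(S)\ge b+n$. There are rays $x,y$ through $v$ that split at some $i$, such that $S_{x_{i+n}}$ and $S_{y_{i+n}}$ both have $\br\ge b$. Let $A$ and $A'$ be the fields that these two sets generate. Lemma \ref{two} and \eqref{expand} give $[AA':A']\ge[A:K(x_{i+n})]\ge\beta(b)$. Therefore
$$[K(S):K(v)]\ge[AA':A']\,[A':K(y_{i+n})]\ge\beta(b)^2.$$
So $\beta(1+jn)\ge 2^{2^j}$. Finally $1+(q+1)n\le q^2$.
\end{proof}

\begin{deff}
Let $x$ be a ray and $M$ a function field containing $x_0$. A \emph{jump} of $x$ over $M$ is a level $j\ge0$ with $M(x_{j+1})\ne M(x_j)$.

A \emph{binary tree} is a family of vertices $x_w$ of level $|w|$, indexed by the finite words $w$ in $0$ and $1$, in which $x_{w0}$ and $x_{w1}$ are distinct children of $x_w$. Its branches are rays.
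\end{deff}

Two remarks will be used repeatedly. First, $[M(x_j):K(x_j)]\le[M:K(x_0)]$. Second, if $x$ has $b$ jumps below level $r$, then the set $S$ of conjugates of $x_r$ over $M$ has $\br(S)\ge b$. This follows by induction on $b$, looking at the first jump.

\begin{lem}\label{jumps}
Suppose that the root $x_\emptyset$ of a binary tree has degree at most $D(q)$ on $M$. Then some branch has at least $q^3$ jumps over $M$ below level $q^5$.
\end{lem}

\begin{proof}
For every $w$ we have $[M(x_w):K(x_w)]\le D(q)$. By Lemma \ref{growth}, some vertex of the tree at distance $q^2$ from $x_w$, descending from it, is not in $M(x_w)$. Use this $q^3$ times in succession.
\end{proof}

\subsection{Few rays generate the same fields.}

\begin{lem}\label{rigid}
There is $\kappa$, depending only on $d$ and $\ell$, for which the following situation is impossible:
\begin{itemize}
\item $M$ is a function field and $x^1,\dots,x^\kappa$ are rays in $M^\alg$;
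\item $x^1_0,\dots,x^\kappa_0$ are distinct elements of $M$ of the same degree, at most $D(q)$;
\item for $0\le j\le q^5$, the field $M_j:=M(x^i_j)$ does not depend on $i$;
\item $x^1$ has at least $2q^2$ jumps over $M$ below level $q^5$.
\end{itemize}
\end{lem}

\begin{proof}
We will bound $\kappa$ in terms of $d$ and $\ell$, assuming that $q$ is large in terms of $d$, $\ell$ and $\kappa$. Any fixed $\kappa$ above that bound then works. Move to the first jump and translate the levels. Now $0$ is a jump, and the hypotheses hold up to some level $r\le q^5$. Put
$$Z_j=K(x^1_j,\dots,x^\kappa_j)\subseteq M_j,\qquad \epsilon=\tfrac12d^{-2\ell}.$$
Let $n\ge\ell$ be least with $\epsilon d^n>\kappa(4dq^5+4)$. Then $n\le q^2$, so at least $q^2$ jumps lie in $[n,r)$.

Let $A_i$ be generated over $K$ by the conjugates of $x^i_r$ over $M_n$. Then $M_nA_i$ is the Galois closure of $M_r/M_n$, whatever $i$ is. Hence
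$$[A_1A_i:A_i]\le[M_nA_i:A_i]\le[M_n:K(x^i_n)]\le D(q).$$
On the other hand, $[A_1:K(x^1_n)]>D(q)$ by Lemma \ref{growth}. So Lemma \ref{two} gives $\chi(K(x^1_n,x^i_n),x^1_n)\le4dr+2$. By \eqref{subadd}, $\chi(Z_n,x^1_n)\le\kappa(4dr+4)$. Therefore
\begin{equation}\label{small}
\chi(Z_\ell,x^1_0)\le\chi(Z_n,x^1_0)<\epsilon.
\end{equation}

Since $0$ is a jump, $x^i_1\notin Z_0$. Choose a conjugate $y^i$ of $x^i$ over $Z_0$ that splits from $x^i$ at $0$. By \eqref{expand}, \eqref{subadd} and \eqref{small},
$$4\epsilon\le\chi\big(Z_0(x^1_\ell,y^1_\ell),x^1_0\big)<2\epsilon-\chi(Z_0,x^1_0).$$
So $\chi(Z_0,x_0^1)<-2\epsilon$. This means that $Z_0=K(z)$ is rational and that $[Z_0:K(x^1_0)]<1/\epsilon$. Now \eqref{small} gives $\chi(Z_\ell,z)<1$, so the places of $Z_0$ have total weight less than $3$ in $Z_\ell$.

A branch point of any $Z_0(x^i_\ell)/Z_0$ has weight at least $d^{-\ell}$. So all these extensions are unramified outside one set of fewer than $3d^\ell$ points. Let $\widetilde Z$ be the compositum of all extensions of $Z_0$ of degree at most $d^\ell$ unramified outside this set. The degree of $\widetilde Z$ over $Z_0$, and hence its genus, is bounded in terms of $d$ and $\ell$. It contains every $x^i_\ell$ and $y^i_\ell$.

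Put $\Phi=f_1\circ\dots\circ f_\ell$. The pairs $(x^i_\ell,y^i_\ell)$ are $\kappa$ distinct non-constant maps from the curve of $\widetilde Z$ to components of $\Phi(X)=\Phi(Y)$ of genus at least $2$. There are at most $d^\ell$ components, so Fact \ref{defr} bounds $\kappa$.
\end{proof}

\subsection{The key proposition.}

\begin{prop}\label{key}
Let $F$ be a function field, $(x_w)$ a binary tree in $F^\alg$, and $F'=F(x_\emptyset)$. Let $C\ge2$ be an integer. Suppose that there are finite extensions $F_w$ of $F$, increasing along branches, such that
$$x_w\in F'F_w,\qquad [F_w:F]\le C^{|w|},\qquad g(F_wF_{w'})\le C^{|w|}$$
whenever $|w|=|w'|\ge1$. Then $m=[F':F]$ and $e=[F':K(x_\emptyset)]$ are bounded in terms of $d$, $\ell$ and $C$.
\end{prop}

The idea is that Lemma \ref{rigid} needs only $(\log\log m)^{O(1)}$ levels of the tree. At that depth the fields $F_w$ have too few subfields to tell apart the $m$ conjugates of $x_\emptyset$.

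\begin{proof}
Implied constants depend only on $d$, $\ell$ and $C$.

\emph{Step 1: $e\le(2m)^{O(1)}$.}
Let $r$ be least with $d^{r-2\ell}\ge m$. Take words $w,w'$ of length $r$ with different first letters. Put $Z=F_wF_{w'}$ and $Z'=ZF'$. Then $Z'=Z(x_w)$ and $x_{w'}\in Z'$. Let $\mu=[Z':Z]\le m$ and $\nu=[Z':K(x_w)]$. By \eqref{expand} and Fact \ref{cast},
$$2m\nu\le2g(Z')-2\le\mu(2g(Z)-2)-2\nu+2\mu\nu.$$
So $\nu\le mC^r$, and $e\le d^r\nu\le(2m)^{O(1)}$.

It remains to reach a contradiction when $m$ is large. Put
$$q_1=\lceil\log\log m\rceil^2,\qquad q_{i+1}=q_i^6.$$
Let $L_i$ be the Galois closure over $F$ of the compositum of the $F_w$ with $|w|=q_i^5$. For $r=q_i^5$ we have $[L_i:F]\le((C^r)!)^{2^r}$, whose double logarithm is $O(q_i^5)$. So for large $m$,
\begin{equation}\label{sizes}
em^\kappa\le D(q_1),\qquad e\kappa^\kappa[L_i:F]\le D(q_{i+1}).
\end{equation}
All $F$-conjugates of $x_\emptyset$ in a finite extension $M$ of $F$ have the same degree on $M$, namely $e[M:F]/m$.

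\emph{Step 2: $[L_1F':L_1]<\kappa$.}
Otherwise choose $u_1=1,u_2,\dots,u_\kappa$ in $\Gal(F^\alg/L_1)$ with the $u_ix_\emptyset$ distinct. Let $M$ be the compositum of the $u_iF'$. By \eqref{sizes} and Lemma \ref{jumps}, some branch $x$ has $q_1^3$ jumps over $M$ below level $q_1^5$.

For $0\le j\le q_1^5$ we have $F'\subseteq F'(x_j)\subseteq F'L_1$. As $L_1/F$ is Galois, $F'(x_j)=F'Q_j$ for some subfield $Q_j$ of $L_1$. Each $u_i$ fixes $Q_j$, so $M(u_ix_j)=MQ_j$ does not depend on $i$. The rays $u_ix$ contradict Lemma \ref{rigid}.

\emph{Step 3: counting subfields.}
The degrees $[L_sF':L_s]$ do not increase with $s$. By Step 2 there is $s<\kappa$ at which the degrees for $s$ and $s+1$ agree. Put
$$L=L_s,\qquad L^*=L_{s+1},\qquad q=q_{s+1},\qquad r=q^5.$$
Then $r=(\log\log m)^{O(1)}$, and $LF'$ is linearly disjoint over $L$ from the Galois extension $L^*$. Thus $Q\mapsto QF'$ is an isomorphism from the lattice of intermediate fields of $L^*/L$ onto that of $L^*F'/LF'$.

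By \eqref{sizes} and Lemma \ref{jumps}, some branch $x$ has $q^3$ jumps over $LF'$ below level $r$. Let $w$ be its word of length $r$. For $0\le j\le r$ we have $x_j\in F'F_w$, so
$$LF'(x_j)=Q_jF'\quad\text{for some field } Q_j \text{ with }L\subseteq Q_j\subseteq LF_w.$$

A field extension of degree $N$ has at most $N^{\log_2N}$ intermediate fields. Indeed, a group containing a given subgroup of index $N$ is generated by that subgroup and at most $\log_2N$ of its cosets. So $LF_w/L$ has $\exp(O(r^2))$ intermediate fields. They are permuted by $\Gal(F^\alg/F_w)$, which has index at most $C^r$ in $\Gal(F^\alg/F)$. Hence the subgroup $H$ of $\Gal(F^\alg/F)$ that preserves each of $Q_0,\dots,Q_r$ has index $\exp(O(r^3))$. This is less than $m/\kappa$ for large $m$. So there are $u_1=1,u_2,\dots,u_\kappa\in H$ with the $u_ix_\emptyset$ distinct.

Let $M$ be the compositum of $L$ and the $u_iF'$. Then $[M:L]\le\kappa^\kappa$, so by \eqref{sizes} the $u_ix_\emptyset$ have degree at most $D(q)$ on $M$. For $0\le j\le r$, the field $M(u_ix_j)=M\cdot u_i(Q_jF')=MQ_j$ does not depend on $i$. Finally $[M(x_r):M]\ge2^{q^3}/\kappa^\kappa$, and each jump has degree at most $d$. So $x$ has at least $2q^2$ jumps over $M$ below level $r$. This contradicts Lemma \ref{rigid}.
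\end{proof}

\section{The degree bound.}\label{boundsec}

\begin{thm}\label{bound}
For every $c$ there is $B(c)$ with the following property. Suppose that, in some $\sigma$-field extending the $\sigma$-field $K$,
\begin{itemize}
\item $a$ is a finite tuple with $\deg(a,\sigma a/K)\le c$;
\item $f\in K(x)$ is trivial;
\item $h\in K(a)^\alg\setminus K$ satisfies $\sigma h=f(h)$.
\end{itemize}
Then $\deg f\le c$, and $\deg(a,\sigma^jh/K)\le B(c)$ for some $j\in\mathbb Z$.
\end{thm}

\begin{proof}
We use B\'ezout's inequality \cite[Example 8.3.1]{Ful} without further mention: a component of an intersection of varieties has degree at most the product of their degrees.

\emph{Reduction to a finite-to-finite correspondence.}
Let $b=\sigma a$ and $\Omega=K(a,b)^\alg$. Choose subtuples $b'$ of $b$ and $a'$ of $a$ that are transcendence bases of $\Omega$ over $K(a)$ and over $K(b)$, respectively. They have the same length, and $\mu=a'+b'$ is a transcendence basis over both fields. So $\sigma:K(a)^\alg\to K(b)^\alg$ extends to an automorphism of $\Omega$ that fixes $\mu$.

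Use this automorphism in place of $\sigma$, and $K(\mu)^\alg$ in place of $K$. The new locus of $(a,b)$ is a component of a linear section of the old one. The elements $\sigma^jh$, which lie in $K(h)^\alg$, do not change. Neither do the degrees $\deg(a,\sigma^jh/K)$. So we may assume that $\Omega=K(a)^\alg$ is a $\sigma$-field.

\emph{Choice of the shift.}
Let $F=K(a)$. The finite extensions $F(\sigma^jh)$ of $F$ decrease with $j$, so they all equal one field $F'$ for large $j$. It follows that
$$\sigma^{-1}F'\subseteq F'(\sigma^{-1}a).$$
The relative algebraic closure of $K(\sigma^jh)$ in the finitely generated field $F'$ is a function field, so it cannot contain all the shifts of $h$. Replacing $h$ by a shift, and $f$ by the corresponding transform, we may assume that $h\in F'$ and $\sigma^{-1}h\notin F'$. Then $F'=F(h)$. We will bound $\deg(a,h/K)$.

We have $\sigma^{-j}h\in F'(\sigma^{-1}a,\dots,\sigma^{-j}a)$, so $[F'(\sigma^{-j}h):F']\le c^j$. This degree is also at least $d^j/[F'\cap K(h)^\alg:K(h)]$. Hence $d\le c$. By Proposition \ref{hyp}, the tower of $f$ is $\ell$-hyperbolic for some $\ell$ bounded in terms of $c$.

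\emph{A binary tree.}
Choose $u\in\Gal(\Omega/F')$ that moves $\sigma^{-1}h$. Put $\tau_0=\sigma^{-1}$ and $\tau_1=u\sigma^{-1}$. For a word $w=i_1\dots i_r$ put
$$\tau_w=\tau_{i_1}\cdots\tau_{i_r},\qquad x_w=\tau_wh,\qquad a_w=\tau_wa.$$
Let $F_w$ be generated over $K$ by the $a_v$ for all initial segments $v$ of $w$.

The elements $\tau_0h$ and $\tau_1h$ are distinct solutions of $f_1(X)=h$, and $\tau_w$ acts on $K$ as $\sigma^{-|w|}$. So $(x_w)$ is a binary tree in the tower of $f$. Also $\tau_iF'\subseteq F'(\tau_ia)$ for $i=0,1$. By induction $\tau_wF'\subseteq F'F_w$, and in particular $x_w\in F'F_w$.

Let $W$ be the locus of $(a,\sigma a)$. Each $(a_{wi},a_w)$ is a generic point of a transform of $W$ by a power of $\sigma$. So $[F_w:F]\le c^{|w|}$. For $|w|=|w'|=r\ge1$, the tuple of the $a_v$ generating $F_wF_{w'}$ lies on an intersection of at most $2r$ cylinders over such transforms. The fiber of this intersection over $a_\emptyset=a$ is finite. So the locus of the tuple is a component of the intersection, and it has degree at most $c^{2r}$.

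\emph{Restriction to a generic line.}
Let $t=(t_1,\dots,t_n)$ be a transcendence basis of $F/K$ taken from the coordinates of $a$. Let $\lambda_2,\dots,\lambda_n$ be algebraically independent over $\Omega$, and put
$$K'=K(\lambda_i,\ t_i-\lambda_it_1:2\le i\le n)^\alg.$$
Over $K'$, the point $t$ is a generic point of a $K$-generic line in $\mathbb A^n$. By Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jou}, $[ZK':K'(t_1)]=[Z:K(t)]$ for every finite extension $Z$ of $K(t)$. In particular $\Omega\cap K'=K$, so the $x_w$ are still vertices over $K'$.

The field $F_wF_{w'}K'$ is the function field of a component of a linear section of the locus above. This curve has degree at most $c^{2r}$, hence genus at most $c^{4r}$. So Proposition \ref{key} applies over $K'$ with $C=c^4$. It bounds $m=[F':F]$ and $e=[F'K':K'(h)]$ in terms of $c$.

Let $P(T,X)$ be an irreducible polynomial over $K$ with $P(t,h)=0$. Its degree in $X$ is at most $cm$. Its restriction to the generic line is irreducible over $K'(t_1)$ by the above. The restriction also has no factor in $t_1$ alone, because the generic line misses the common zeros of the coefficients of $P$, which have codimension at least $2$. So the total degree of $P$ in $T$ equals $[K'(t_1,h):K'(h)]\le e$. The locus of $(a,h)$ is a component of the hypersurface $P=0$ in the cylinder over the locus of $a$. Hence $\deg(a,h/K)\le c(cm+e)$.
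\end{proof}

When $h\in K(a)$ we have $F'=F$, and the proof shifts $h$ backward as far as it can within $K(a)$. Taking $\sigma=\mathrm{id}$ on $K$ gives a bound for invariant fibrations in algebraic dynamics.

\begin{cor}
Let $\phi$ be a dominant rational self-map of an irreducible affine variety $V$, with graph of degree at most $c$. Suppose that $h\circ\phi=f\circ h$ for a non-constant rational function $h$ on $V$ and a trivial $f$. Then $h=f^{\circ j}\circ h_0$ for some $j\ge0$ and some rational function $h_0$ with $h_0\circ\phi=f\circ h_0$ whose graph has degree at most $B(c)$.
\end{cor}

\section{When is non-orthogonality definable?}\label{defsec}

\subsection{Pairs, lifts and witnesses.}

\begin{deff}
A \emph{pair} $(V,W)$ over a $\sigma$-field $K$ consists of irreducible affine varieties $V$ and $W\subseteq V\times V^\sigma$ over $K$, with both projections dominant. A \emph{solution} is a tuple $a$ with $(a,\sigma a)\in W$. It is \emph{generic} if $K(a,\sigma a,\dots,\sigma^na)$ has transcendence degree $\dim V+n(\dim W-\dim V)$ over $K$ for all $n\ge0$. The types over $K$ of generic solutions are the \emph{generic types} of the pair.

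Given a generic point $(a,b)$ of $W$, a \emph{lift} is an isomorphism $\tau:K(a)^\alg\to K(b)^\alg$ that extends $\sigma|_K$ and sends $a$ to $b$.
\end{deff}

For a finite-to-finite correspondence $W$, the generic types are the very dense types of \cite{Med}.

\begin{lem}\label{lifts}
Every lift is, up to isomorphism, the restriction of $\sigma$ to $K(a)^\alg$ for some generic solution $a$. If $a$ is a generic solution and $f\in K(x)$, then every point of $f^\sharp$ in $\acls(Ka)$ lies in $K(a)^\alg$.
\end{lem}

\begin{proof}
Start with $a_0=a$, $a_1=b$ and $\tau$. Suppose that we have an isomorphism $K(a_0,\dots,a_{n-1})^\alg\to K(a_1,\dots,a_n)^\alg$. Extend it to $K(a_0,\dots,a_n)^\alg$ so that the image $a_{n+1}$ of $a_n$ is algebraically independent from $a_0$ over $K(a_1,\dots,a_n)$. The inversive closure of the union is the required $\sigma$-field.

For a generic solution, counting dimensions shows that $K(\sigma^ia:i\ge0)^\alg$ and $K(\sigma^ia:i\le0)^\alg$ are independent over $K(a)^\alg$. So they meet in that field. If $h\in\acls(Ka)$ is in $f^\sharp$, then each of the two contains a shift of $h$, and hence contains $h$.
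\end{proof}

Let $\FF\subseteq K(x)$ be a set of trivial functions with $\FF^\sigma=\FF$.

\begin{deff}
An \emph{$\FF$-witness} for $(V,W)$ is an irreducible $Y\subseteq V\times\mathbb A^1$ over $K$ such that
\begin{itemize}
\item $\dim Y=\dim V$, both projections are dominant, and $\deg Y\le B(\deg W)$;
\item for some $f\in\FF$ with $\deg f\le\deg W$ and for generic $(a,b)\in W$, there is $h$ with $(a,h)\in Y$ and $(b,f(h))\in Y^\sigma$.
\end{itemize}
\end{deff}

\begin{lem}\label{witness}
Let $(a,b)$ be a generic point of $W$.
\begin{enumerate}
\item Every witness is the locus of some $(a,h)$, where $h\in K(a)^\alg\setminus K$ and $\tau h=f(h)$ for some lift $\tau$ and some $f\in\FF$.
\item Let $\tau$ be a lift such that $\tau h=f(h)$ for some $f\in\FF$ and $h\in K(a)^\alg\setminus K$. Then $f$ and $h$ can be chosen so that the locus of $(a,h)$ is a witness.
\item There is a witness if and only if some generic type of $(V,W)$ is non-orthogonal to $f^\sharp$ for some $f\in\FF$.
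\end{enumerate}
\end{lem}

\begin{proof}
In the definition of a witness, $(a,h)$ is generic in $Y$ and $(b,f(h))$ is generic in $Y^\sigma$. So $\sigma|_K$ extends to an isomorphism sending the first to the second, and then to a lift. This proves (1). For (2), realize $\tau$ by Lemma \ref{lifts} and apply Theorem \ref{bound}. The shift $\sigma^jh$ solves the equation given by $f^{\sigma^j}\in\FF$. Now (3) follows from Corollary \ref{orth} and Lemma \ref{lifts}.
\end{proof}

Irreducibility, dimension, degree and dominance are definable in families of varieties, and varieties of bounded degree in a given affine space form a definable family. So if the members of $\FF$ of each degree form a definable set, being a witness and having a witness are first-order conditions. We have proved the following.

\begin{thm}\label{definable}
Let $K\models\ACFA$. Let $\FF\subseteq K(x)$ be a set of trivial functions with $\FF^\sigma=\FF$, whose members of each degree form a definable set. For every definable family of pairs $(V_s,W_s)$, the set
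$$\{s:\text{some generic type of }(V_s,W_s)\text{ is non-orthogonal to some }f^\sharp,\ f\in\FF\}$$
is definable. In particular this holds for $\FF=\{f\}$ when $f$ is trivial and $f^\sigma=f$.
\end{thm}

Some invariance under $\sigma$ is necessary, as observed in \cite{MS}, because $f^\sharp$ is non-orthogonal to $(f^{\sigma^j})^\sharp$ for every $j$.

\subsection{Grouplike sets behave differently.}

\begin{prop}\label{sharp}
Let $k$ be algebraically closed with $\sigma=\mathrm{id}$, and let $K\supseteq k$ be a $|k|^+$-saturated model of $\ACFA$. If $f\in k(x)$ is conjugate to a power map, a Chebyshev polynomial up to sign, or a Latt\`es map, then the conclusion of Theorem \ref{definable} fails for $\{f\}$. It already fails for a family of finite-to-finite correspondences on a surface.
\end{prop}

\begin{proof}
By \cite{Mil} we have $f\circ\pi=\pi\circ\alpha$ over $k$. Here $G$ is $\mathbb G_m$ or an elliptic curve, written additively, $\alpha\in\operatorname{End}(G)$ has degree $d$, and $\pi$ is the quotient of $G$ by a finite group of affine automorphisms. Let $\xi:G\to\mathbb P^1$ be the quotient by $\pm1$. For $s\in K$ consider the pair, on an affine open subset of $\mathbb A^1\times G$, given by
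$$\sigma t=t,\qquad \xi(\sigma u-\alpha u)=t-s.$$
Let $(t,u)$ be a generic solution. Put $K_1=K(t)^\alg$ and $z=\sigma u-\alpha u\in G(K_1)$.

Suppose first that $s$ is fixed by a power of $\sigma$. Then $\sigma^Nz=z$ for some $N\ge1$. The point
$$v=(1-\alpha^N)u-\sum_{i=0}^{N-1}\alpha^{N-1-i}\sigma^iz$$
is not in $G(K)$ and satisfies $\sigma v=\alpha v$. So $\pi(v)$ is a new point of $f^\sharp$, and $\tp(t,u/K)$ is non-orthogonal to $f^\sharp$.

Suppose next that $s$ is transformally transcendental over $k$. We show that $K(t,u)^\alg\setminus K$ contains no $h\in f^\sharp$. The argument works over every $\sigma$-field extending $K$, so it proves orthogonality.

Assume that $h$ exists. Then $h\notin K_1$ by Lemma \ref{ratio}. Write $h=\pi(v)$. Then $\sigma v=\alpha'v+\gamma$, where $\alpha'\in\operatorname{End}(G)$ has degree $d$ and $\gamma\in G(k)$. Let $\Gamma\subset G^2$ be the locus of $(u,v)$ over $K_1$. The map $(u,v)\mapsto(\alpha u+z,\alpha'v+\gamma)$ restricts to a finite morphism $\Gamma\to\Gamma^\sigma$ of degree $d$. By Riemann--Hurwitz, the normalization of $\Gamma$ has non-negative Euler characteristic, so $\Gamma$ is a coset. Thus $w=\beta u-\beta'v\in G(K_1)$ for some non-zero endomorphisms $\beta,\beta'$. Now
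$$\sigma w-\alpha'w=\beta(\alpha-\alpha')u+\beta z-\beta'\gamma.$$
This forces $\alpha'=\alpha$. So $\sigma w-\alpha w=\beta z$ in $\Lambda=(G(K_1)/G(K))\otimes\mathbb Q$.

The group $\Gal(K_1/K(t))$ acts on $\Lambda$ with finite orbits, and it acts on $\sigma^iz$ by a quadratic character $\eta_i$. The finite branch points of $\eta_i$ form a non-empty subset of $\sigma^is+k$, so the $\eta_i$ are distinct. Let $w_i$ be the $\eta_i$-component of $w$. Almost all $w_i$ vanish, and $\sigma w_{i-1}=\alpha w_i$ for $i\ne0$. So all $w_i$ vanish. Then $\beta z=\sigma w_{-1}-\alpha w_0=0$ in $\Lambda$, which is false.

Finally, no non-zero difference polynomial vanishes on all the periodic elements of $K$. By saturation, a definable set that contains them all also contains an element transformally transcendental over $k$.
\end{proof}

\section{The new theories.}\label{newsec}

\textbf{In this section $k$ is algebraically closed with $\sigma=\mathrm{id}$, and $\FF\subseteq k(x)$ is a set of trivial functions with finitely many members of each degree.}

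\begin{deff}
The theory $\ACFA_\FF$ is $T_\FF$ together with the following scheme: every pair that has no $\FF$-witness has a solution.
\end{deff}

We saw in Section \ref{defsec} that this scheme is first-order. A pair may have several generic types, of which only some must be omitted. The next lemma will let us separate them.

\begin{lem}\label{finite}
A pair over a $\sigma$-field $K\supseteq k$ has finitely many $\FF$-witnesses.
\end{lem}

\begin{proof}
Otherwise, over some elementary extension $K'$ of $K$, it has a witness $Y$ that is not defined over $K$. By Lemmas \ref{witness}(1) and \ref{lifts}, $Y$ is the locus over $K'$ of some $(a,h)$. Here $a$ is a generic solution over $K'$, and $h\notin K'$ is a point of $f^\sharp$ for some $f\in\FF$. The pair is defined over $K$, so comparing transcendence degrees shows that $\acls(Ka)$ is independent from $K'$ over $K$. By Lemma \ref{free}, $h\in\acls(Ka)$. So $Y$ is defined over $K$ after all.
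\end{proof}

\begin{thm}\label{companion}
\begin{enumerate}
\item $\ACFA_\FF$ is the model completion of $T_\FF$, and it is complete.
\item Let $\mathcal M$ be a monster model of $\ACFA_\FF$, and let $E\supseteq k$ be a small $\sigma$-subfield. The type over $E$ of a tuple from $\mathcal M$ is determined by its $\ACFA$-type. The $\ACFA$-types over $E$ that occur are exactly those orthogonal to $f^\sharp$ for all $f\in\FF$.
\item $\ACFA_\FF$ is supersimple, and its independence relation is that of $\ACFA$ over $k$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The theory $T_\FF$ is inductive. We show that $\ACFA_\FF$ axiomatizes its existentially closed models. Let $K$ be one of them, and let $(V,W)$ be a pair over $K$ with no witness. Take a generic solution $a$. By Lemma \ref{witness}(3), $\acls(Ka)\models T_\FF$. So the pair has a solution in $K$.

Conversely, let $K\models\ACFA_\FF$ and $K\subseteq L\models T_\FF$. Consider a finite system of difference equations and inequations over $K$ that is solvable in $L$. After adding variables, it consists of polynomial equations in $X$ and $\sigma X$. Let $a\in L$ solve it, and let $V$ and $W$ be the loci of $a$ and $(a,\sigma a)$ over $K$.

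Let $a^*$ consist of $a$ and all $h$ such that $(a,h)$ lies on a witness for $(V,W)$. By Lemma \ref{finite}, $a^*$ is a finite tuple from $K(a)^\alg\subseteq L$. Let $V^*$ and $W^*$ be the loci of $a^*$ and $(a^*,\sigma a^*)$ over $K$.

Suppose that $(V^*,W^*)$ has a witness. By Lemma \ref{witness}(1) there is a lift $\tau$ with $\tau a^*=\sigma a^*$ such that $\tau h=f(h)$ for some $f\in\FF$ and $h\in K(a)^\alg\setminus K$. But $\tau$ is also a lift for $(V,W)$. By Lemma \ref{witness}(2) we may take $h$ to be a coordinate of $a^*$. Then $\sigma h=\tau h=f(h)$, which is impossible in $L$. So $(V^*,W^*)$ has no witness, and it has a solution in $K$. The first coordinates of that solution solve our system.

Thus $\ACFA_\FF$ is the model companion of $T_\FF$. Given models $L_1,L_2\supseteq E$ of $T_\FF$, extend $\sigma$ to the algebraic closure of the fraction field of $L_1\otimes_EL_2$. By Lemma \ref{free}, any such extension is a model of $T_\FF$. So $T_\FF$ has the amalgamation property, and its model companion is its model completion. It is complete because $k\models T_\FF$ embeds in every model.

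(2) By (1), the type of $a$ over $E$ is determined by the isomorphism type of $(\acls(Ea),a)$ over $E$, just as in Fact \ref{acfa}. Also by (1), a small $\sigma$-field extending $E$ embeds in $\mathcal M$ over $E$ exactly when it is a model of $T_\FF$. Now apply Corollary \ref{orth}.

(3) Embed $\mathcal M$ in a large model of $\ACFA$, and restrict independence to $\mathcal M$. The restriction is invariant, symmetric, monotone and transitive, and it has finite character. Every finite tuple is independent from any set over a finite subset of that set.

For extension and for the independence theorem, first solve the given instance in $\ACFA$. This gives a tuple $a$ independent over a $\sigma$-field $E$ from a small $\sigma$-field $L$ with $E\subseteq L\subseteq\mathcal M$. Moreover $\acls(Ea)$ is isomorphic over $E$ to a $\sigma$-subfield of $\mathcal M$. By Lemma \ref{free}, $\acls(La)\models T_\FF$. So it embeds in $\mathcal M$ over $L$, and by (2) the image of $a$ solves the instance in $\mathcal M$. By the Kim--Pillay theorem \cite[Theorem 4.2]{KP}, $\ACFA_\FF$ is simple and this relation is non-forking. Local character over finite sets makes it supersimple.
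\end{proof}

By Lemma \ref{lifts}, the generic type of $(\mathbb A^1,\mathbb A^2)$ is orthogonal to every $f^\sharp$ with $f \in \FF$. So saturated models of $\ACFA_\FF$ contain transformally transcendental elements, and $\sigma$ has infinite order in every model.

\begin{cor}
In the language of difference rings, with no added symbols, there are $2^{\aleph_0}$ complete, model complete, supersimple theories of algebraically closed fields of characteristic zero with an automorphism of infinite order.
\end{cor}

\begin{proof}
Take $k=\mathbb Q^\alg$. For $f$ as in Fact \ref{med} with $f^\sigma=f$, the composite $f^{\circ n}\circ\pi$ is $\pi^{\sigma^n}$ composed with an isogeny. So the number of critical values of $f^{\circ n}$ is bounded independently of $n$. The $n$th iterate of $x^d+1$ has at least $n$ critical values, because the orbit of $0$ is infinite. So $x^d+1$ is trivial for every $d\ge2$.

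For $I\subseteq\{2,3,\dots\}$ let $\FF_I=\{x^d+1:d\in I\}$. The constants can be dropped from $\ACFA_{\FF_I}$ in favor of axioms saying that $\sigma$ fixes every algebraic number. Any inclusion between models of the resulting theory expands to an inclusion between models of $\ACFA_{\FF_I}$. So the resulting theory is still complete, model complete and supersimple.

Let $h$ be transcendental over $k$ with $\sigma h=h^d+1$. If $d\notin I$, then $k(h)^\alg\models T_{\FF_I}$ by Lemma \ref{ratio}. Hence $\ACFA_{\FF_I}$ proves
$$\exists x\,\big(\sigma(x)=x^d+1\wedge\sigma(x)\ne x\big)$$
exactly when $d\notin I$. So these theories are pairwise distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

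\bibitem{HI} E. Hrushovski and M. Itai, \emph{On model complete differential fields}, Trans. Amer. Math. Soc. 355 (2003), 4267--4296.

\bibitem{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{Juul} J. Juul, \emph{Rational functions with large iterated monodromy groups}, arXiv:2612.27707.

\bibitem{Kani} E. Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. 85 (1986), 185--198.

\bibitem{KP} B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic 88 (1997), 149--164.

\bibitem{Med} A. Medvedev, \emph{Grouplike minimal sets in ACFA and in $T_A$}, arXiv:0910.0683.

\bibitem{MS} A. Medvedev and T. Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. 179 (2014), 81--177.

\bibitem{Mil} J. Milnor, \emph{On Latt\`es maps}, in Dynamics on the Riemann sphere, Eur. Math. Soc., 2006, 9--43.

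\bibitem{Pgenus} F. Pakovich, \emph{On algebraic curves $A(x)-B(y)=0$ of genus zero}, arXiv:1505.01007.

\bibitem{Pfin} F. Pakovich, \emph{Finiteness theorems for commuting and semiconjugate rational functions}, arXiv:1604.04771.

\bibitem{Porb} F. Pakovich, \emph{Algebraic curves $A^{\circ l}(x)-U(y)=0$ and arithmetic of orbits of rational functions}, arXiv:1801.01985.

\bibitem{Pinv} F. Pakovich, \emph{Invariant curves for endomorphisms of $\mathbb P^1\times\mathbb P^1$}, arXiv:1904.10952.

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem{orbits} \emph{On intersections of orbits of rational functions}, preprint, arXiv:2612.39473.

\end{thebibliography}

\end{document}
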